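# A one-page proof that the squarefree flow has a unique measure of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peckner proved that the squarefree flow has a unique measure of maximal entropy. We give a proof that uses only the Chinese remainder theorem and the basic entropy inequalities for finite-valued random variables. One inequality gives the maximal entropy, the uniqueness of the maximizer, and a quantitative stability bound. The same argument applies to any decreasing sequence of periodic sieves in $\mathbb Z^d$.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$, and let $\sigma$ be the left shift on $\{0,1\}^{\mathbb N}$. A sequence $x$ is *admissible* if, for every prime $p$, its support $\operatorname{supp}x=\{i:x_i=1\}$ omits a residue class modulo $p^2$. The *squarefree flow* is the subshift $X$ of admissible sequences. Sarnak [S] showed that $X$ is also the orbit closure of the indicator of the squarefree integers. We do not need this fact, but a proof is included in the appendix.

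Logarithms are to base 2. For a shift-invariant Borel probability measure $\mu$, let $\mu_n$ be the law of the first $n$ coordinates. The entropy of $\mu$ is
$$h(\mu)=\lim_{n\to\infty}\frac{H(\mu_n)}{n},$$
where $H$ is Shannon entropy. For probability distributions $\alpha,\beta$ on a finite set, write
$$D(\alpha\|\beta)=\sum_{w:\,\alpha(w)>0}\alpha(w)\log\frac{\alpha(w)}{\beta(w)}\in[0,\infty].$$

Put $\delta=\prod_p(1-p^{-2})=6/\pi^2$. Let $\nu$ be the law of the following random element of $X$. Independently for each prime $p$, choose a uniform residue class modulo $p^2$. Write $0$ on all the chosen classes, and fill the remaining positions with independent fair bits.

**Theorem 1.** *The measure $\nu$ is invariant, and $h(\nu)=h_{\rm top}(X)=\delta$. Every invariant probability measure $\mu$ on $X$ satisfies*
$$D(\mu_n\|\nu_n)\le n\,\bigl(\delta-h(\mu)\bigr)\qquad\text{for all }n\ge1.\tag{1}$$
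*In particular, $\nu$ is the unique measure of maximal entropy on $X$.*

### Previous proofs

Uniqueness is Peckner's theorem [P, Theorem 1.1]. A sequence may omit several classes modulo $p^2$, so it need not determine the position of the sieve. The known proofs deal with this in one of two ways.

The first way is to show that every measure of maximal entropy lives on the sequences omitting *exactly one* class for each $p$. This gives a measurable factor map onto the uniquely ergodic rotation of $\prod_p\mathbb Z/p^2\mathbb Z$.

* Peckner [P] then uses a skew product, induced transformations, Abramov's formula and Furstenberg's disjointness theorem.
* Kułaga-Przymus, Lemańczyk and Weiss [KLW] give a simpler continuation, using the Pinsker $\sigma$-algebra and conditional measures given the infinite past. They treat pairwise coprime moduli with summable reciprocals. Their theorem was extended to the hereditary closures of all $\mathscr B$-free shifts in [DKKL].
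* Cellarosi [C] extends the theorem to number fields and gives two proofs. The first uses the Abramov–Rokhlin formula and the entropy of one site given its past and the rotation factor. The second adapts Peckner's argument using exact tilings.

The second way is to prove a structure theorem: every invariant measure is the image, under coordinatewise multiplication, of a stationary joining with the Mirsky measure (the law of the randomly sieved set). This theorem comes from [KLW, DKKL]. Kułaga-Przymus and M. D. Lemańczyk [KL, Appendix A.2] gave it a short proof using periodic approximation and generic points. Together with Rams [KLR], they deduced uniqueness from it and from the zero entropy of the Mirsky measure.

### What is new

Our proof needs neither of these reductions. We sieve by finitely many primes and choose the omitted classes arbitrarily. If there are $q$ possible choices, recording one costs at most $\log q$ bits, and a random shift makes the choice exactly uniform. We then spread this cost over $q$ blocks and let $q\to\infty$.

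Every random variable whose entropy is taken, or on which an entropy is conditioned, has finitely many values. The proof uses no ergodic theorem, ergodic decomposition, unique ergodicity, factor map or conditioning on an infinite past. It also does not assume the value of the topological entropy or the existence of a maximizing measure.

The description of $\nu$, approximation by finite sieves, and the principle that each unsieved site carries at most one bit all come from the earlier work [P, KLW]. Step 1 below is a finite substitute for the joining in [KL]. The contribution here is the finite argument, together with inequality (1), which I have not seen stated before. For a related use of divergence to prove effective uniqueness for shifts of finite type, see [CK].

**Section 2 is the entire proof.** Sections 3 and 4 are supplements, giving Peckner's skew-product model and the extension to other sieves.

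## 2. Proof of Theorem 1

We use two textbook facts about finite-valued random variables [CT, Chapter 2]. Both follow from the concavity of the logarithm.

* **(E1)** $H(U)\ge H(U\mid A)$, and $H(U_1,\dots,U_q)\le H(A)+\sum_{j=1}^q H(U_j\mid A)$.
* **(E2)** $D(\alpha\|\beta)\ge0$, with equality only if $\alpha=\beta$. Passing from two joint distributions to their first marginals does not increase $D$.

### Notation

Let $p_1<p_2<\cdots$ be the primes, and put
$$G_k=\prod_{p\le p_k}\mathbb Z/p^2\mathbb Z,\qquad q_k=|G_k|,\qquad \delta_k=\prod_{p\le p_k}(1-p^{-2}).$$
For a family of residues $a=(a_p)$, let
$$F_k(a)=\{i\in\mathbb N:\ i\not\equiv a_p \pmod{p^2}\text{ for all }p\le p_k\}.$$
If $a_p$ is given for every prime, let $F(a)=\bigcap_kF_k(a)$.

Take the $a_p$ independent and uniform, and let $\xi$ be an independent sequence of independent fair bits. Then $\nu$ is the law of the coordinatewise product $\xi\cdot\mathbf 1_{F(a)}$. Let $\nu^k$ be the law of $\xi\cdot\mathbf 1_{F_k(a)}$.

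These measures are invariant, because shifting replaces $\xi$ by $\sigma\xi$ and each $a_p$ by $a_p-1$. Since $F_k(a)$ decreases to $F(a)$, we have $\nu^k_n\to\nu_n$ for each $n$. A given site lies in $F_k(a)$ with probability $\delta_k$, and in $F(a)$ with probability $\delta$.

### The inequality

Let $\mu$ be an invariant probability measure on $X$. Fix $n$ and $k$, and write $q=q_k$.

**Step 1. There is a random pair $(x,A)$ such that $x$ has law $\mu$, $A$ is uniform on $G_k$, and $\operatorname{supp}x\subseteq F_k(A)$.**

Sample $z$ from $\mu$. By admissibility, some $b\in G_k$ satisfies $\operatorname{supp}z\subseteq F_k(b)$. Take the first such $b$ in a fixed ordering of $G_k$; this is a Borel function of $z$. Let $J$ be uniform on $\{0,\dots,q-1\}$ and independent of $z$, and set
$$x=\sigma^Jz,\qquad A=b-(J,\dots,J).$$
Then $x$ has law $\mu$ by invariance, and $A$ is uniform by the Chinese remainder theorem. The inclusion persists because the sequence and the classes were shifted together.

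**Step 2. For every interval $I\subset\mathbb N$ of length $n$,**
$$H(x_I\mid A)\le n\delta_k-D(\mu_n\|\nu_n^k).\tag{2}$$

Let $y=\xi\cdot\mathbf 1_{F_k(A)}$, with the fair bits $\xi$ independent of $A$. Let $P$ and $Q$ be the laws of $(x_I,A)$ and $(y_I,A)$. By invariance, their first marginals are $\mu_n$ and $\nu_n^k$.

If $P(w,a)>0$, then $w$ is supported in $F_k(a)\cap I$, so $Q(w,a)=q^{-1}2^{-|F_k(a)\cap I|}$. By (E2),
$$
\begin{aligned}
D(\mu_n\|\nu_n^k)\le D(P\|Q)
&=\sum_{w,a}P(w,a)\Bigl(\log\frac{P(w,a)}{1/q}+|F_k(a)\cap I|\Bigr)\\
&=-H(x_I\mid A)+n\delta_k,
\end{aligned}
$$
where the last equality holds because $A$ is uniform.

**Step 3. Add up $q$ blocks.**

Split $\{1,\dots,qn\}$ into $q$ intervals $I$ of length $n$. By (E1) and (2),
$$H(\mu_{qn})\le H(A)+\sum_IH(x_I\mid A)\le\log q+q\bigl(n\delta_k-D(\mu_n\|\nu^k_n)\bigr).$$
Rearranging gives
$$D(\mu_n\|\nu_n^k)\le n\Bigl(\delta_k-\frac{H(\mu_{qn})}{qn}\Bigr)+\frac{\log q}{q}.$$
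Let $k\to\infty$ with $n$ fixed, so that $q\to\infty$. The right side tends to $n(\delta-h(\mu))$. The left side is a sum over a fixed finite set of words, and it tends to $D(\mu_n\|\nu_n)$ in $[0,\infty]$. This proves (1).

### Conclusion

Given $F(a)\cap[1,n]$, the first $n$ coordinates of $\xi\cdot\mathbf 1_{F(a)}$ are uniform on $2^{|F(a)\cap[1,n]|}$ words. By (E1),
$$H(\nu_n)\ge\mathbb E\,|F(a)\cap[1,n]|=n\delta,$$
so $h(\nu)\ge\delta$. By (1) and (E2), every invariant $\mu$ on $X$ has $h(\mu)\le\delta$. Equality forces $\mu_n=\nu_n$ for all $n$, that is, $\mu=\nu$.

Finally, $X$ has at least $2^{H(\nu_n)}\ge2^{n\delta}$ words of length $n$. It has at most $q_k2^{q_k\delta_k}$ words of length $q_k$, since each is supported in one of the $q_k$ sets $F_k(b)\cap[1,q_k]$, all of size $q_k\delta_k$. Hence $h_{\rm top}(X)=\delta$. $\qquad\blacksquare$

## 3. Peckner's model of the measure

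Peckner also identifies $(X,\sigma,\nu)$ with a skew product. We recover that statement.

Let $m$ be the product of the uniform measures on $G=\prod_p\mathbb Z/p^2\mathbb Z$, and let $\beta$ be the fair Bernoulli measure on $\{0,1\}^{\mathbb N}$. The insertion map $\iota(a,\omega)$ writes $\omega_1,\omega_2,\dots$ in the successive positions of $F(a)$, and zeros elsewhere. Define
$$T(a,\omega)=\begin{cases}(a-\mathbf 1,\sigma\omega)&\text{if }1\in F(a),\\ (a-\mathbf 1,\omega)&\text{otherwise,}\end{cases}$$
where $\mathbf 1=(1,1,\dots)$. Both maps are Borel, and $T$ preserves $m\times\beta$.

**Proposition 2** (Peckner). *The map $\iota$ is an isomorphism of measure-preserving systems from $(G\times\{0,1\}^{\mathbb N},T,m\times\beta)$ to $(X,\sigma,\nu)$.*

*Proof.* Deleting the first letter of $\iota(a,\omega)$ shifts all the classes by $-1$, and it uses up $\omega_1$ exactly when $1\in F(a)$. Thus $\sigma\circ\iota=\iota\circ T$. Given $a$, the map $\iota$ places independent fair bits on $F(a)$, so $\iota_*(m\times\beta)=\nu$. It remains to invert $\iota$ almost everywhere.

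Fix a prime $p$, a class $c$ modulo $p^2$, and $k$ with $p_k\ge p$. Condition on any values of the first $k$ residues with $a_p\ne c$. By the Chinese remainder theorem, $F_k(a)\cap c$ is infinite. Each of its elements lies in $F(a)$ with conditional probability $\delta/\delta_k$. For any events $B_i$ we have $\mathbb P(\limsup B_i)\ge\limsup\mathbb P(B_i)$. Applying this and averaging over the conditioning gives
$$\mathbb P\bigl(F(a)\cap c\text{ is infinite}\ \big|\ a_p\ne c\bigr)\ge\delta/\delta_k.$$
Letting $k\to\infty$ shows that this probability is $1$.

Infinitely many independent fair bits are almost surely not all zero. So, almost surely, $F(a)$ is infinite and, for every $p$, the class $a_p$ is the only class modulo $p^2$ omitted by the support of $\iota(a,\omega)$. We can therefore read off first $a$ and then $\omega$ from $\iota(a,\omega)$, by a Borel rule. $\qquad\blacksquare$

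## 4. The same proof for all periodic sieves

Call a subset of $\mathbb Z^d$ *periodic* if it is invariant under a subgroup of finite index. For a translation-invariant probability measure $\mu$ on $\{0,1\}^{\mathbb Z^d}$, let $\mu_n$ be its marginal on $[1,n]^d$. Its entropy is $h(\mu)=\lim H(\mu_n)/n^d$.

**Theorem 3.** *Let $E_1\supseteq E_2\supseteq\cdots$ be periodic subsets of $\mathbb Z^d$, with densities $\delta_k\downarrow\delta$. Let*
$$X_E=\{x\in\{0,1\}^{\mathbb Z^d}:\ \text{for every }k,\ \operatorname{supp}x\text{ lies in a translate of }E_k\}.$$
*Then $X_E$ has a unique measure of maximal entropy $\nu$, and $h(\nu)=\delta$. Every invariant probability measure $\mu$ on $X_E$ satisfies*
$$D(\mu_n\|\nu_n)\le n^d\bigl(\delta-h(\mu)\bigr)\qquad\text{for all }n\ge1.$$

*Proof.* Choose positive integers $m_1\mid m_2\mid\cdots$ tending to infinity, with $E_k$ invariant under $m_k\mathbb Z^d$. Put $G_k=(\mathbb Z/m_k\mathbb Z)^d$. Choose $a_1\in G_1$ uniformly, and choose $a_{k+1}$ uniformly among the lifts of $a_k$. Each $a_k$ is then uniform, and the sets $F_k=E_k+a_k$ decrease to a random set $F$.

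Define $\nu^k$ and $\nu$ by placing independent fair bits on $F_k$ and $F$ respectively, and zeros elsewhere. As in Section 2, these measures are invariant, $\nu(X_E)=1$, $\nu^k_n\to\nu_n$, and $H(\nu_n)\ge n^d\delta$.

Write $q=m_k^d$. In Step 1, take the first $b\in G_k$ with $\operatorname{supp}z\subseteq E_k+b$, and shift by an independent uniform $J\in\{0,\dots,m_k-1\}^d$. Then $A=b-J$ is uniform on $G_k$. Step 2 applies to any cube $I$ of side $n$, with $E_k+A$ in place of $F_k(A)$ and $n^d\delta_k$ in place of $n\delta_k$. In Step 3, split the cube of side $m_kn$ into $q$ cubes of side $n$. This gives
$$D(\mu_n\|\nu^k_n)\le n^d\Bigl(\delta_k-\frac{H(\mu_{m_kn})}{(m_kn)^d}\Bigr)+\frac{\log q}{q}.$$
Let $k\to\infty$ and conclude by (E2), as before. $\qquad\blacksquare$

For example, let $\mathfrak b_1,\mathfrak b_2,\dots$ be pairwise coprime nonzero ideals in the ring of integers $\mathcal O_K\cong\mathbb Z^d$ of a number field. Take $E_k=\mathcal O_K\setminus\bigcup_{j\le k}\mathfrak b_j$. By the Chinese remainder theorem, $X_E$ consists of the configurations whose support omits a class modulo every $\mathfrak b_j$. Theorem 3 therefore contains the uniqueness theorems for these admissible subshifts in [KLW] (where $K=\mathbb Q$) and [C].

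## Appendix. The orbit closure equals $X$

We include the standard sieve argument for this result of Sarnak [S], so that Theorem 1 is self-contained under either definition of the squarefree flow.

The set $X$ is closed and invariant, and it contains the indicator of the squarefree integers. It therefore contains the orbit closure. For the converse, let $S\subseteq[1,n]$ omit a class $a_p$ modulo $p^2$ for every $p$. We must find $t\ge0$ such that, for $1\le i\le n$, the number $t+i$ is squarefree exactly when $i\in S$.

Choose distinct primes $\ell_i>n$ for $i\in[1,n]\setminus S$, and require $t\equiv-i\pmod{\ell_i^2}$. Fix an integer $K$ larger than $2n$ and all the $\ell_i$. For every other prime $p\le K$, require $t\equiv-a_p\pmod{p^2}$.

These conditions define a residue class modulo $M=\prod_{p\le K}p^2$. For $t$ in this class, $t+i$ is not squarefree when $i\in[1,n]\setminus S$, and $p^2\nmid t+s$ whenever $s\in S$ and $p\le K$.

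Among the first $L$ positive members $t$ of the class, the number with $p^2\mid t+s$ for some $s\in S$ and some prime $p>K$ is at most
$$n\sum_{K<p\le\sqrt{LM+n}}\Bigl(\frac L{p^2}+1\Bigr)\le\frac L2+n\sqrt{LM+n}.$$
This is less than $L$ for large $L$, so a suitable $t$ exists. $\qquad\blacksquare$

## References

[C] F. Cellarosi, *Intrinsic ergodicity for $\mathfrak B$-free integers in number fields*, arXiv:2607.11330 (2026).

[CK] V. Climenhaga and T. Kumari, *Effective uniqueness of the measure of maximal entropy in Ornstein's $\bar d$-metric*, arXiv:2608.21703 (2026).

[CT] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[DKKL] A. Dymek, S. Kasjan, J. Kułaga-Przymus and M. Lemańczyk, *$\mathscr B$-free sets and dynamics*, Trans. Amer. Math. Soc. 370 (2018), 5425–5489.

[KL] J. Kułaga-Przymus and M. D. Lemańczyk, *Entropy rate of product of independent processes*, arXiv:2004.07648.

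[KLR] J. Kułaga-Przymus, M. D. Lemańczyk and M. Rams, *Basic thermodynamical formalism for sandwich subshifts*, arXiv:2402.12579.

[KLW] J. Kułaga-Przymus, M. Lemańczyk and B. Weiss, *On invariant measures for $\mathscr B$-free systems*, Proc. London Math. Soc. 110 (2015), 1435–1474; arXiv:1406.3745.

[P] R. Peckner, *Uniqueness of the measure of maximal entropy for the squarefree flow*, Israel J. Math. 210 (2015), 335–357; arXiv:1205.2905.

[S] P. Sarnak, *Three lectures on the Möbius function, randomness and dynamics*, lecture notes, Institute for Advanced Study, 2011.
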